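\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hypo}[thm]{Hypotheses}
\newtheorem{que}[thm]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CR}{\mathcal R}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\jet}{jet}
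\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\title{Invariant Subspaces and Functional Models for Subcritical Operator Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Operators subject to a hereditary inequality $\al(T^*,T)\ge0$ are modelled by parts of a
backward shift $B_k\otimes I$, where $k=1/\al$. We describe all these parts when the
multiplicity is finite and the coefficients of $k$ decay at a polynomial, possibly
oscillating, rate faster than $1/n$. Each one is spanned by a classical model space and by
root vectors with unimodular eigenvalues. Equivalently, every shift invariant subspace of the
dual space is determined by a matrix inner function and by its boundary jets.
We derive a functional model for operators with compact defect, a completeness criterion
and spectral synthesis.
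\end{abstract}

\keywords{operator inequality; functional model; invariant subspace; Beurling--Lax theorem;
closed ideal; Carleson set}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $k(t)=\sum_{n\ge0}k_nt^n$, with $k_0=1$ and $k_n>0$, and let
$\al=1/k=\sum\al_nt^n$. For a bounded operator $T$ on a Hilbert space $H$, write
\[
\al(T^*,T)=\sum_{n=0}^\infty\al_nT^{*n}T^n
\]
whenever the series converges strongly. Denote by $\CH_k$ the space of power series $y$ with
$\|y\|^2=\sum k_n|y_n|^2<\infty$, and by $B_k$ the backward shift on it.

Since the work of Agler \cite{Agl} and M\"uller \cite{Mul}, it has been known that the
inequality $\al(T^*,T)\ge0$ often makes $T$ a \emph{part} of $B_k\otimes I_\CE$, that is, its
restriction to an invariant subspace, up to an isometric summand. Clou\^atre and Hartz
\cite{CH} proved this for regular Nevanlinna--Pick kernels. Abadias, Bello and Yakubovich
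\cite[Theorem 1.5]{ABY} proved it, under a convergence assumption on $T$, for a large class
of kernels of \emph{subcritical type}, meaning that $\sum k_n<\infty$. In their theorem no
isometric summand occurs, and $\dim\CE$ is the rank of $\al(T^*,T)$.

To turn such a statement into a functional model, one has to know the invariant subspaces of
$B_k\otimes I_\CE$. For contractions they are given by the Beurling--Lax--Halmos theorem, on
which the Sz.-Nagy--Foias theory \cite{NF} rests. For their kernels, the authors of \cite{ABY}
leave the description of these subspaces, and the construction of the functional model, as an
open problem. In the Nevanlinna--Pick case, McCullough and Trent \cite{MT} write the
annihilator of an invariant subspace as the range of a partially isometric multiplier. This
multiplier has infinitely many columns in general, and it gives no explicit test for membership.

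In multiplicity one, the subcritical problem asks for the closed ideals of a Banach algebra of
analytic functions. The prototype is the Beurling--Rudin theorem \cite{Rud}. It was carried
over to several algebras of smooth functions by Taylor and Williams \cite{TW}, Korenblum
\cite{Kor1,Kor2}, Matheson \cite{Mat}, Shirokov \cite{Shi} and Shamoyan \cite{Sha}. We know of
no such description for a subcritical kernel in multiplicity two or more. For
$k_n\asymp n^{-2}$, one is asked for by Gu and Luo \cite[Problem 4.1]{GL}.

\subsection{Our setting}
We work with the following kernels.

\begin{hypo}\label{hypo}
The numbers $k_n$ are positive, $k_0=1$, and there are constants $1<b_1\le b_2$ and $C$ such that
\[
C^{-1}(n/l)^{b_1}\le k_l/k_n\le C(n/l)^{b_2},\qquad 1\le l\le n.
\]
\end{hypo}

This covers $k_n\asymp n^{-b}$ for every real $b>1$, all regularly varying sequences of index
less than $-1$, and oscillating sequences such as $k_n\asymp n^{-4-2\sin\log\log n}$. No
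Nevanlinna--Pick condition is imposed. If $k$ has no zeros in $\ol\D$, then
\cite[Theorem 1.5]{ABY} applies to $k$.

Let $\CR=\CR_k$ be the space of power series $f$ with $\|f\|^2=\sum|f_n|^2/k_n<\infty$. It is
a Banach algebra. For finite $d$, the spaces $\CR^d$ and $\CH_k^d=\CH_k\otimes\C^d$ are dual
to each other under the pairing $\sum\langle f_n,y_n\rangle$. Hence $\CL\mapsto J=\CL^\perp$
is a bijection between the invariant subspaces of $B_k\otimes I_d$ and the closed subspaces of
$\CR^d$ invariant under multiplication by $z$. We call the latter \emph{submodules}.

\begin{que}\label{que}
What are the submodules of $\CR^d$?
\end{que}

A submodule $J$ has two evident invariants. First, by the Beurling--Lax theorem, its closure
in $H^2(\C^d)$ equals $\Theta H^2(\C^r)$ for a $d\times r$ inner function $\Theta$. We call
$\Theta$ the \emph{inner function} of $J$ and $r$ its \emph{rank}, and we put
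$K_\Theta=H^2(\C^d)\ominus\Theta H^2(\C^r)$. Second, let $m\ge0$ be the largest integer with
$\sum n^{2m}k_n<\infty$. Then $\CR$ embeds continuously in $C^m(\ol\D)$, and for $\zeta\in\T$ we put
\[
\jet_\zeta f=\big(f(\zeta),f'(\zeta),\dots,f^{(m)}(\zeta)\big),\qquad
J_\zeta=\{\jet_\zeta g:g\in J\}.
\]

\subsection{Main results}
The closest earlier answer to Question~\ref{que} is the following one, due to Korenblum
for $b=2$ and to Shirokov for $b<2$. Here $d=1$ and $m=0$.

\begin{thm}[\cite{Kor1,Shi}]
Let $k_n=(n+1)^{-b}$ with $1<b\le2$. Every nonzero closed ideal of $\CR$ has the form
$\{f\in\CR\cap\theta H^2:f|_E=0\}$, where $\theta$ is inner and $E\subset\T$ is closed.
\end{thm}

Our main result says that the two invariants above are complete for every finite multiplicity,
every rank and every kernel in our class.

\begin{thm}[Description of submodules]\label{main}
Assume Hypotheses~\ref{hypo}. Let $J$ be a submodule of $\CR^d$ with inner function $\Theta$. Then
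\[
J=\big\{f\in\CR^d\cap\Theta H^2(\C^r):\ \jet_\zeta f\in J_\zeta\text{ for all }\zeta\in\T\big\}.
\]
\end{thm}

Conversely, any inner function and any family of spaces of jets, stable under multiplication
by $z$, define a submodule in this way. The boundary condition is the one in Whitney's
spectral theorem for modules of differentiable functions \cite[Chapter II]{Mal}.
By duality, we get the subspaces that appear in the model.

\begin{thm}[Parts of the backward shift]\label{dual}
Assume Hypotheses~\ref{hypo}. Let $\CL$ be an invariant subspace of $B_k\otimes I_d$, and let
$\Theta$ be the inner function of $\CL^\perp$. Then $\CL$ is the closed span of $K_\Theta$
and of those root vectors of $B_k\otimes I_d$ that lie in $\CL$ and have unimodular eigenvalues.
\end{thm}

There is also a representation of Beurling--Lax type, with the least possible number of columns.

\begin{thm}[Generators]\label{gen}
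Assume Hypotheses~\ref{hypo}. Every submodule of $\CR^d$ of rank $r$ is the closure of
$F\CR^r$ for some $d\times r$ matrix $F$ with entries in $\CR$.
\end{thm}

\begin{rem}\label{limits}
These theorems do not cover infinite multiplicity, the critical case $\sum k_n=\infty$, or
kernels of faster than polynomial decay. In the first two cases the description itself breaks
down. If $U$ is the bilateral shift, then $x\mapsto k(1)^{-1/2}\sum U^nx\,z^n$ represents $U$
as a part of $B_k\otimes I_H$ that contains no nonzero $H^2$ function and no root vector. For
$k_n=1/(n+1)$, Chen, Fang and Guo \cite{CFG} have shown that inner factors and boundary zero
sets do not determine the submodules, even when $d=1$.
\end{rem}

The analytic core of the proof is Theorem~\ref{perfect}. It approximates a vector function $h$
vanishing on a perfect Carleson set by products $uh$, where the scalar function $u$ vanishes
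there to high order. All the coordinates of $h$ must be handled by the same $u$, and under
Hypotheses~\ref{hypo} no Hardy inequality for $h$ is available. We first produce one, by
damping $h$ over the arcs in which the set is porous. Then we apply outer cut-off functions
whose derivatives are bounded uniformly in terms of the distance to the set.

Several tools are borrowed. Pseudoanalytic extensions are due to Dyn'kin \cite{Dyn}. Division
by inner functions through Toeplitz operators is classical. The argument of
Section~\ref{sec-ideals} is the resolvent method of \cite{TW,Kor1}. Outer functions vanishing to
high order on a Carleson set go back to \cite{Car}, and our correction of them uses the
$A_1$ weights of Coifman and Rochberg \cite{CR}. Determinants were already applied to
submodules in \cite[Section 6]{ABY}.

\subsection{Consequences for the model}
If $\al(T^*,T)\ge0$ has finite rank and $T$ satisfies the assumptions of
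\cite[Theorem 1.5]{ABY}, then Theorem~\ref{dual} describes $T$ up to unitary equivalence.
Up to similarity, neither positivity nor finite rank is needed.

\begin{thm}\label{gap}
Assume Hypotheses~\ref{hypo}, and suppose that $k$ has no zeros in $\ol\D$. Let
$\sum k_nT^{*n}T^n$ converge strongly. If the essential spectrum of $\al(T^*,T)$ lies in
$(-\infty,\al(1))$, in particular if $\al(T^*,T)$ is compact, then $T$ is similar to a part of
$B_k\otimes I_d$. Here $d$ is the number of eigenvalues of $\al(T^*,T)$ in $[\al(1),\infty)$,
counted with multiplicity.
\end{thm}

The threshold $\al(1)$ is sharp; see Remark~\ref{sharp}.

\begin{thm}[Functional model]\label{model}
Assume Hypotheses~\ref{hypo}. Let $T$ be similar to $(B_k\otimes I_d)|\CL$, where
$\CL\ne0$, and let $\Theta$ and $r$ be the inner function and the rank of $\CL^\perp$.
\begin{enumerate}
\item[\rm(i)] There is a bounded injection $X:K_\Theta\to H$ that intertwines the backward
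shift on $K_\Theta$ with $T$. Its range, together with the root vectors of $T$ with unimodular
eigenvalues, spans $H$.
\item[\rm(ii)] Every point of $\si(T)$ is an eigenvalue. If $r<d$, then $\si(T)=\ol\D$. If
$r=d$, then the whole of $\si(T)$ lies in the zero set of a nonzero function in $\CR$, and
$\int_\T\log\dist(\zeta,\si(T))\,|d\zeta|>-\infty$.
\item[\rm(iii)] Let $r=d$. The root vectors of $T$ are complete if and only if $\det\Theta$ is
a Blaschke product. In that case every invariant subspace of $T$ is spanned by root vectors.
\end{enumerate}
\end{thm}

Statement (ii) is elementary. Its proof also confirms the conjecture at the end of
\cite[Section 6]{ABY}; see Remark~\ref{conj}. Our last result, for $k_n\asymp n^{-2}$, answers
\cite[Problem 4.1]{GL}.

\begin{cor}\label{blaschke}
Assume Hypotheses~\ref{hypo}. Let $\theta$ be a nonconstant finite Blaschke product, and let
$Y$ be a closed subspace of $\CR$ with $\theta Y\subset Y$. A function $f\in\CR$ belongs to
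$Y$ if and only if it lies in the $H^2$-closure of $Y$ and, for each $w\in\T$, some $g\in Y$
has the same jets as $f$ at all the points of $\theta^{-1}(w)$.
\end{cor}

\subsection{Contents}
Section~\ref{sec-prelim} collects the properties of $\CR$ that we need.
Section~\ref{sec-approx} contains the approximation theorems, and Section~\ref{sec-ideals}
treats ideals without inner factor. Theorems~\ref{main}, \ref{dual} and~\ref{gen} are proved in
Section~\ref{sec-proof}, and their consequences in Section~\ref{sec-defect}.

\section{Preliminaries on the algebra $\CR$}\label{sec-prelim}

From now on Hypotheses~\ref{hypo} are in force. We write $X\lesssim Y$ if $X\le CY$ for a
constant $C$ independent of the running variables, and $X\asymp Y$ if also $Y\lesssim X$.
Area measure is denoted by $dA$. We shall use that a bounded sequence in $\CR^d$ which
converges pointwise in $\D$ converges weakly, and that closed subspaces are weakly closed.

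\subsection{Integral norms}
Put $\la(t)=(k_{\lceil1/t\rceil}/t)^{1/2}$ for $0<t\le1$. With $\ep=(b_1-1)/2>0$ and
$\beta=(b_2-1)/2$, we have
\begin{equation}\label{lambda}
(t/s)^\ep\lesssim\la(t)/\la(s)\lesssim(t/s)^\beta,\qquad 0<s\le t\le1.
\end{equation}
Fix an integer $M\ge\beta+1$. Then
\begin{equation}\label{incr}
s^{M-1}/\la(s)\lesssim t^{M-1}/\la(t),\qquad 0<s\le t\le1.
\end{equation}
Splitting the integrals at $t=1/n$, we get, for each fixed $c>0$ and all $n\ge1$,
\begin{equation}\label{moments}
\int_0^1e^{-cnt}\la(t)^2\,dt\asymp k_n,\qquad
n^{2M}\int_0^1e^{-cnt}\frac{t^{2M-2}}{\la(t)^2}\,dt\asymp\frac1{k_n}.
\end{equation}
Define $d\nu_f=|f^{(M)}(z)|^2(1-|z|)^{2M-2}\la(1-|z|)^{-2}\,dA$ on $\D$. In polar coordinates,
\eqref{moments} gives
\begin{equation}\label{norms}
\|y\|_{\CH_k}^2\asymp\int_\D|y|^2\la(1-|z|)^2\,dA,\qquad
\nu_f(\D)\asymp\sum_{n\ge M}|f_n|^2/k_n.
\end{equation}
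If $0<\gamma<\min(1,\ep)$, then $\sum n^{2\gamma}k_n<\infty$, and
$|z^n-w^n|\le2(n|z-w|)^\gamma$ on $\ol\D$. So the functions in $\CR$ are H\"older continuous on
$\ol\D$. Let $P_+$ be the Riesz projection.

\begin{lemma}\label{division}
Let $\Psi$ be a bounded analytic function with values in $L(\CE',\CE)$, and let
$f\in\CR\otimes\CE$. Then $P_+(\Psi^*f)\in\CR\otimes\CE'$, with norm
$\lesssim\|\Psi\|_\infty\|f\|$. In particular, if $\Psi$ is inner and $f=\Psi g$ with
$g\in H^2(\CE')$, then $g\in\CR\otimes\CE'$.
\end{lemma}

\begin{proof}
By \eqref{norms}, for every polynomial $y$,
\[
|\langle P_+(\Psi^*f),y\rangle_{H^2}|=|\langle f,\Psi y\rangle_{H^2}|
\lesssim\|\Psi\|_\infty\|f\|\,\|y\|_{\CH_k\otimes\CE'}.\qedhere
\]
\end{proof}

\subsection{Pseudoanalytic extensions}
Let $f$ be analytic in $\D$, scalar or $\C^d$-valued. By an \emph{extension} of $f$ we mean a
continuous function $F$ with compact support in $\{|z|<2\}$, equal to $f$ in $\D$ and locally
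Lipschitz in $\{1<|z|<2\}$. Put
\[
\|F\|_*^2=\int_{1<|z|<2}|\db F|^2\la(|z|-1)^{-2}\,dA.
\]

\begin{lemma}\label{extension}
\begin{enumerate}
\item[\rm(i)] If $F$ is an extension of $f$, then $\|f\|\lesssim\|F\|_*$.
\item[\rm(ii)] Every $f\in\CR^d$ has an extension $\tilde f$ with $\|\tilde f\|_*\lesssim\|f\|$
such that, for $t=|z|-1\in(0,1)$,
\begin{align}
|\tilde f(z)|&\lesssim\sup\{|f(w)|:w\in\D,\ |w-z|\le3t\},\label{ext1}\\
|\db\tilde f(z)|&\lesssim t^{M-1}|f^{(M)}(1/\bar z)|+\|f\|_\infty\mathbf 1_{\{t>1/2\}}.\label{ext2}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\|F\|_*<\infty$. Green's formula gives $\pi f_n=-\int_{|z|>1}\db F\,z^{-n-1}\,dA$. The
functions $z^{-n-1}$ are orthogonal with respect to $\la(|z|-1)^2\,dA$ on $\{1<|z|<2\}$, and
their squared norms are comparable to $k_n$ by \eqref{moments}. Apply Bessel's inequality.

(ii) Let $\chi$ be smooth, equal to $1$ on $[0,3/2]$ and zero near $2$. With $z'=1/\bar z$, put
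\[
\tilde f(z)=\chi(|z|)\sum_{j<M}\frac{f^{(j)}(z')}{j!}(z-z')^j,\qquad 1<|z|<2.
\]
We have $|z-z'|\le2t$ and $t/2\le1-|z'|\le t$. Cauchy's estimates give \eqref{ext1}. Since $f$
is uniformly continuous, they also give the continuity of $\tilde f$ on $\T$. When $\db$ is
applied to the sum, it telescopes to $f^{(M)}(z')(z-z')^{M-1}\db z'/(M-1)!$. This proves
\eqref{ext2}, and \eqref{norms} gives the bound for $\|\tilde f\|_*$.
\end{proof}

Multiplying extensions, we see that $\CR$ is a Banach algebra, up to an equivalent norm.
Polynomials are dense in it and $\|z^n\|^{1/n}\to1$. So its maximal ideal space is $\ol\D$,
and submodules are invariant under multiplication by $\CR$.

\subsection{Local polynomial approximation}
Fix a base point on $\T$. The \emph{dyadic arcs} are the open arcs of length $2\pi2^{-j}$,
$j\ge8$, obtained from it by repeated bisection. No constant will depend on the base point. For
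a dyadic arc $Q$ with centre $\zeta_Q$ and length $|Q|$, put $\la_Q=\la(|Q|)$ and
$\Delta_Q=\{z\in\ol\D:|z-\zeta_Q|\le5|Q|\}$. Note that $Q\subset Q'$ implies
$\Delta_Q\subset\Delta_{Q'}$. For $f\in\CR^d$ define
\[
\si_Q(f)=\la_Q^{-1}\max_{\Delta_Q}|f|,\qquad
e_Q(f)=\la_Q^{-1}\min_{\deg p<M}\max_{\Delta_Q}|f-p|,
\]
where $p$ runs over $\C^d$-valued polynomials.

\begin{lemma}\label{energy}
For every $f\in\CR^d$ we have $\sum_Qe_Q(f)^2\lesssim\|f\|^2$.
\end{lemma}

\begin{proof}
Let $p$ be the Taylor polynomial of $f$ of degree $M-1$ at $z_Q=(1-|Q|)\zeta_Q$. For
$z\in\Delta_Q\cap\D$ and $0<s\le1$, put $w_s=z+s(z_Q-z)$. Then $1-|w_s|\ge s|Q|$, and Taylor's
formula gives
\[
|f(z)-p(z)|\lesssim\int_0^1(s|Q|)^M|f^{(M)}(w_s)|\,\frac{ds}s.
\]
The disc with centre $w_s$ and radius $s|Q|/2$ lies in
\[
\Omega(Q,s)=\{w\in\D:|w-\zeta_Q|\le6|Q|,\ 1-|w|\ge s|Q|/2\}.
\]
By the mean value inequality, \eqref{incr} and \eqref{lambda},
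\[
(s|Q|)^M|f^{(M)}(w_s)|\lesssim\la(s|Q|)\,\nu_f(\Omega(Q,s))^{1/2}
\lesssim s^\ep\la_Q\,\nu_f(\Omega(Q,s))^{1/2}.
\]
For fixed $s$, a point lies in $O(\log(2/s))$ of the sets $\Omega(Q,s)$. The lemma now follows
from Minkowski's inequality and \eqref{norms}.
\end{proof}

Unlike $e_Q(h)$, the numbers $\si_Q(h)$ need not be square summable over the arcs that meet
the zero set of $h$. The next lemma shows what happens when they stay large. Its proof follows
that of Poincar\'e's theorem on difference equations.

\begin{lemma}\label{monomial}
Let $0\ne h\in\CR^d$, and suppose that $a\in\T$ is not an endpoint of a dyadic arc. Let $Q_j$ be
the arc of length $r_j=2\pi2^{-j}$ containing $a$, and write $\si_j=\si_{Q_j}(h)$,
$e_j=e_{Q_j}(h)$.
\begin{enumerate}
\item[\rm(i)] If $e_j/\si_j\to0$, then $a$ is not a limit point of zeros of $h$.
\item[\rm(ii)] If $\sum\si_j^{-2}<\infty$, then $\jet_ah\ne0$.
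\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta_j=e_j/\si_j$. In case (ii), $\sum\eta_j<\infty$ by Lemma~\ref{energy}, so $\eta_j\to0$
in both cases. Let $p_j=\sum_{i<M}c_{j,i}(z-a)^i$ be a best approximation to $h$ on
$\Delta_{Q_j}$. Put $x_{j,i}=|c_{j,i}|r_j^i$ and $X_j=\max_ix_{j,i}$. On polynomials of degree
less than $M$, the maximum norm over $\Delta_{Q_j}$ is comparable to this coefficient norm,
uniformly in $j$. Hence $X_j\asymp\la(r_j)\si_j$ for large $j$. On $\Delta_{Q_{j+1}}$ we have
$|p_{j+1}-p_j|\le2\la(r_j)e_j$, and therefore
\begin{equation}\label{recur}
|c_{j+1,i}-c_{j,i}|\,r_j^i\lesssim\eta_jX_j,\qquad x_{j+1,i}=2^{-i}x_{j,i}+O(\eta_jX_j).
\end{equation}

Let $s$ be the least index such that $x_{j,s}/X_j\not\to0$. Put
$\rho_j=\max_{i>s}x_{j,i}/x_{j,s}$, with $\rho_j=0$ if $s=M-1$. There is $R\ge1$ such that
$\rho_j\le R$ for infinitely many $j$. If $j$ is large and $\rho_j\le R$, then
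$X_j\le Rx_{j,s}$, and \eqref{recur} gives $\rho_{j+1}\le\frac34\rho_j+O(R\eta_j)\le R$. It
follows that $\rho_j\to0$. Thus $x_{j,i}=o(x_{j,s})$ for all $i\ne s$, and
\begin{equation}\label{dominant}
h(z)=c_{j,s}(z-a)^s+o(|c_{j,s}|r_j^s)\quad\text{uniformly on }\Delta_{Q_j}.
\end{equation}
So $h(z)\ne0$ if $z\in\ol\D$, $r_j/2\le|z-a|\le r_j$ and $j$ is large. This proves (i).

In case (ii), \eqref{recur} gives $|c_{j+1,s}-c_{j,s}|\lesssim\eta_j|c_{j,s}|$, so that
$c_{j,s}\to c\ne0$. By \eqref{dominant}, $h(z)=c(z-a)^s+o(|z-a|^s)$ and
$\si_j\asymp r_j^s/\la(r_j)$. Thus $\sum\la(r_j)^2r_j^{-2s}<\infty$, which means that
$\sum n^{2s}k_n<\infty$. Hence $s\le m$ and $h^{(s)}(a)=s!\,c\ne0$.
\end{proof}

\section{Approximation by flat multiples}\label{sec-approx}

Put $N=2M+2$. For a nonempty closed set $K\subset\T$, write $\varrho(z)=\dist(z,K)$. Recall
that $K$ is a \emph{Carleson set} if $\log\varrho$ is integrable on $\T$; it then has length
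zero. We say that $u\in\CR$ is \emph{flat on $K$} if $|u|\le C\varrho^N$ on $\T$ for some $C$.

Given a Carleson set $K$, we choose the base point so that no dyadic endpoint lies in $K$.
Almost every choice will do. Let $\CK$ be the family of dyadic arcs that meet $K$, and put
\[
S_K(g)=\sum_{Q\in\CK}\si_Q(g)^2.
\]
The condition $S_K(g)<\infty$ is a Hardy inequality. It implies that $g$ vanishes on $K$.

For a dyadic arc $Q$, let $w_Q=(1+|Q|)\zeta_Q$, and let $O_Q$ be the open disc with centre
$w_Q$ and radius $|Q|/4$. These discs are pairwise disjoint. Define
\[
\kappa_Q(z)=\frac{|Q|\,\zeta_Q\,\ol{(w_Q-z)}}{\max(|w_Q-z|,|Q|/4)^2}.
\]
This function is Lipschitz. It equals $|Q|\zeta_Q/(w_Q-z)$ outside $O_Q$, and
$|\db\kappa_Q|=16/|Q|$ in $O_Q$.

Let $V$ be bounded in $\{|z|<2\}$ and locally Lipschitz in $\{1<|z|<2\}$. Suppose that
$|\db V|\le a_Q/|Q|$ in each $O_Q$ and that $\db V=0$ elsewhere. By \eqref{ext1},
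$|\tilde g|\lesssim\la_Q\si_Q(g)$ in $O_Q$. Therefore
\begin{equation}\label{cost}
\|V\tilde g\|_*^2\lesssim\|V\|_\infty^2\|g\|^2+\sum_Qa_Q^2\si_Q(g)^2,\qquad g\in\CR^d.
\end{equation}

\subsection{One point}

\begin{prop}\label{point}
If $h\in\CR^d$, $a\in\T$ and $\jet_ah=0$, then $h$ lies in the closure of
$\{(z-a)^Nuh:u\in\CR\}$.
\end{prop}

\begin{proof}
Let $h\ne0$, and use the notation of Lemma~\ref{monomial}, which gives $\sum\si_j^{-2}=\infty$. Put
\[
U_j(z)=\Big(\frac{(a-z)\,\kappa_{Q_j}(z)}{r_j\,\zeta_{Q_j}}\Big)^N.
\]
Then $|U_j|\le9^N$, and $\db U_j$ is $O(1/r_j)$ in $O_{Q_j}$ and zero elsewhere. In $\D$ we have
$U_j=(a-z)^N/(w_{Q_j}-z)^N$. This function belongs to $(z-a)^N\CR$ and tends to $1$ pointwise.

Given $n$, choose $n'$ with $\Sigma=\sum_{j=n}^{n'}\si_j^{-2}\ge1$, and put
$V_n=\Sigma^{-1}\sum_{j=n}^{n'}\si_j^{-2}U_j$. By \eqref{cost} and Lemma~\ref{extension},
\[
\|V_nh\|^2\lesssim\|h\|^2+\Sigma^{-2}\sum_{j=n}^{n'}\si_j^{-2}\le\|h\|^2+1.
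\]
Since $V_n\to1$ in $\D$, we get $V_nh\to h$ weakly.
\end{proof}

\subsection{Flat cut-off functions}

\begin{prop}\label{cutoff}
Let $K$ be a Carleson set. There are functions $u_\delta\in\CR$, $0<\delta<1$, flat on $K$ and
without zeros in $\ol\D\setminus K$, such that $S_K(u_\delta)<\infty$, $u_\delta\to1$ pointwise
in $\D$ as $\delta\to0$, and, uniformly in $\delta$,
\begin{equation}\label{mult}
\|u_\delta g\|^2\lesssim\|g\|^2+S_K(g),\qquad g\in\CR^d.
\end{equation}
\end{prop}

\begin{proof}
Let $\CM$ be the Hardy--Littlewood maximal operator on $\T$. For a large constant $\tau$, put
\[
\psi_0=\log^+(\delta/\varrho),\qquad \psi=\tau\psi_0+(\CM\psi_0)^{1/2}.
\]
As $\delta\to0$ we have $\|\psi_0\|_1\to0$, and hence $\|\psi\|_1\to0$ by Kolmogorov's
inequality. By the Coifman--Rochberg theorem \cite{CR},
$\CM((\CM\psi_0)^{1/2})\lesssim(\CM\psi_0)^{1/2}$ almost everywhere. So
$\CM\psi\lesssim1+\CM\psi_0$. Define
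\[
\phi(z)=\int_\T\frac{\psi(\xi)\,\xi\,|d\xi|}{(1+\varrho(\xi))\xi-z},\qquad u_\delta=e^{-\phi}.
\]
For $z\in\ol\D$ and $\xi\in\T$, the modulus of the denominator is at least $\varrho(\xi)$ and at
least $|\xi-z|$. It is therefore comparable to $\varrho(z)+|\xi-z|$. In particular, $\phi$ is
analytic near each point of $\ol\D\setminus K$, and $u_\delta\to1$ in $\D$. Moreover,
\[
\Re\frac{\xi}{(1+\varrho(\xi))\xi-z}\ge\frac{\varrho(\xi)+1-|z|}{|(1+\varrho(\xi))\xi-z|^2}\ge0.
\]

Fix $z\in\ol\D\setminus K$, $z\ne0$. Let $I_z$ be the arc with centre $z/|z|$ and length
$\varrho(z)/2$, and let $\mu$ be the essential infimum of $\CM\psi_0$ over $I_z$. For $\xi\in I_z$,
\[
|\xi-z|\le\tfrac54\varrho(z),\qquad\varrho(\xi)\le\tfrac94\varrho(z),\qquad
\varrho(\xi)+1-|z|\ge\tfrac34\varrho(z).
\]
Integrating over $I_z$ only, we find an absolute constant $c>0$ such that
\[
\Re\phi(z)\ge c\tau\log^+\frac{\delta}{3\varrho(z)}+c\mu^{1/2}.
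\]
On the other hand, for $1\le j\le M$ and every $\xi_0\in I_z$,
\[
|\phi^{(j)}(z)|\lesssim\int_\T\frac{\psi(\xi)\,|d\xi|}{(\varrho(z)+|\xi-\xi_0|)^{j+1}}
\lesssim\varrho(z)^{-j}\CM\psi(\xi_0).
\]
Hence $|\phi^{(j)}(z)|\lesssim\varrho(z)^{-j}(1+\mu)$. Take $\tau=N/c$. Since
$(1+\mu)^Me^{-c\mu^{1/2}}$ is bounded in $\mu$, we obtain, uniformly in $\delta$,
\begin{equation}\label{symbol}
|u_\delta^{(j)}(z)|\lesssim\varrho(z)^{-j}\min(1,\varrho(z)/\delta)^N,\qquad0\le j\le M.
\end{equation}
For fixed $\delta$, the derivative $u_\delta^{(M)}$ is thus bounded, so $u_\delta\in\CR$ by
\eqref{norms}, and $u_\delta$ is flat on $K$. Also $\si_Q(u_\delta)=O(|Q|^{N-\beta})=O(|Q|)$ for
$Q\in\CK$, whence $S_K(u_\delta)<\infty$.

It remains to prove \eqref{mult}. We use the extension $\tilde u_\delta\tilde g$. By
\eqref{ext1}, \eqref{ext2} and \eqref{symbol}, we have $|\tilde u_\delta|\lesssim1$ and
$|\db\tilde u_\delta(z)|\lesssim t^{M-1}\varrho(z)^{-M}$, where $t=|z|-1$. So it suffices to
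estimate the integral of
\[
|\tilde g(z)|^2\,t^{2M-2}\la(t)^{-2}\varrho(z)^{-2M}
\]
over $\{1<|z|<2\}$. The region $\varrho(z)>2\pi2^{-8}$ contributes $O(\|g\|^2)$. To any other
point $z$ assign the arc $Q\in\CK$ that contains a nearest point of $K$ and satisfies
$|Q|/2<\varrho(z)\le|Q|$. Then $t\le|Q|$, and $|\tilde g(z)|\lesssim\la_Q\si_Q(g)$ by
\eqref{ext1}. By \eqref{incr}, the integrand is $O(\si_Q(g)^2|Q|^{-2})$. The points assigned to
$Q$ fill an area $O(|Q|^2)$, and \eqref{mult} follows.
\end{proof}

\subsection{Perfect sets}
We now show that a Hardy inequality can always be achieved by a small multiplicative perturbation.

\begin{prop}\label{damping}
Let $K$ be a perfect Carleson set, and let $h\in\CR^d$ vanish on $K$. There are analytic
functions $v_n$ in $\D$, with $|v_n|\le1$ and $v_n\to1$ pointwise, such that
\begin{enumerate}
\item[\rm(i)] the sequence $v_nh$ is bounded in $\CR^d$;
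\item[\rm(ii)] $S_K(v_nh)<\infty$ for every $n$;
\item[\rm(iii)] $v_ng\in\CR$ whenever $g\in\CR$ and $S_K(g)<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $h\ne0$, and write $\si_Q=\si_Q(h)$, $e_Q=e_Q(h)$.

\emph{Step 1: porous arcs.} Fix $p$ with $2^{p-1}\ge M$. Call $Q\in\CK$ \emph{porous} if one of
its dyadic subarcs of length $2^{-p}|Q|$ misses $K$, and denote one such subarc by $Q^\circ$.
Let $x\in Q^\circ$, and let $Q_x$ be the largest dyadic arc that contains $x$ and misses $K$.
Then $|Q_x|<|Q|\le2^p|Q_x|$. So each point lies in at most $p$ of the arcs $Q^\circ$, and
\begin{equation}\label{packing}
\sum_{Q\subset R,\ Q\text{ porous}}|Q|\le p\,2^p|R|\qquad\text{for every dyadic arc }R.
\end{equation}
If $Q\in\CK$ is not porous, then $h$ has $M$ zeros in $Q$ at mutual distances $\gtrsim|Q|$. A best
polynomial approximation to $h$ on $\Delta_Q$ is at most $\la_Qe_Q$ at these points. By
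Lagrange's interpolation formula,
\begin{equation}\label{nonporous}
\si_Q\lesssim e_Q\qquad\text{if $Q\in\CK$ is not porous.}
\end{equation}

\emph{Step 2: good arcs.} By Lemma~\ref{energy}, there are numbers $\gamma_Q\ge1$, depending
only on $|Q|$ and tending to infinity as $|Q|\to0$, such that $\sum\gamma_Q^2e_Q^2<\infty$.
Call $Q\in\CK$ \emph{good} if $\si_Q\le\gamma_Qe_Q$. Since $K$ is perfect,
Lemma~\ref{monomial}\,(i) shows that each point of $K$ lies in arbitrarily short good arcs.

Let $\CG_n$ consist of the maximal good arcs of length at most $2^{-n}$. They are open and
disjoint, each of them meets $K$, and they cover $K$. So $\CG_n$ is finite. Let $\CK_n$ be the
family of arcs of $\CK$ contained in some arc of $\CG_n$, and let $\CF_n$ be the family of porous
arcs in $\CK_n$. The family $\CK\setminus\CK_n$ is finite. By \eqref{packing}, and because $K$
has length zero,
\begin{equation}\label{mass}
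\sum_{Q\in\CF_n}|Q|\lesssim\sum_{G\in\CG_n}|G|\longrightarrow0.
\end{equation}

\emph{Step 3: the functions $v_n$.} For a large constant $\tau$, put
\[
V_n=\exp\Big(-\tau\sum_{Q\in\CF_n}\kappa_Q\Big),\qquad v_n=V_n|_\D.
\]
The series converges locally uniformly off $K$, and $v_n\to1$ in $\D$ by \eqref{mass}. With
$t=|z|-1$, we have
\begin{equation}\label{real}
\Re\kappa_Q(z)\ge\frac{|Q|\,(|Q|-t)}{\max(|w_Q-z|,|Q|/4)^2}.
\end{equation}
In particular, $|v_n|\le1$. The right-hand side of \eqref{real} is negative only if $|Q|<t$,
and then it is at least $-25|Q|t/|z-\zeta_Q|^2$. By \eqref{packing}, the porous arcs with
$|Q|<t$ and $|z-\zeta_Q|\le2^it$ have total length $O(2^it)$. Summing over $i\ge0$, we get
\begin{equation}\label{negative}
\sum_{Q\in\CF_n}\max(-\Re\kappa_Q(z),0)\lesssim1,\qquad|z|<2.
\end{equation}
So the functions $V_n$ are uniformly bounded in $\{|z|<2\}\setminus K$. If $g$ vanishes on $K$,
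then $V_n\tilde g$, set equal to zero on $K$, is an extension of $v_ng$. By \eqref{cost},
\begin{equation}\label{vcost}
\|v_ng\|^2\lesssim\|g\|^2+\sum_{Q\in\CF_n}\si_Q(g)^2\sup_{O_Q}|V_n|^2.
\end{equation}
This proves (iii).

\emph{Step 4: the estimate for $h$.} Let $Q\in\CK_n$ and $Q\subset G\in\CG_n$. Let $Q'$ be the
smallest dyadic arc with $Q\subset Q'\subset G$ that is not porous or equals $G$. Write
$|Q'|=2^i|Q|$. By \eqref{lambda}, \eqref{nonporous} and the definition of a good arc,
\[
\si_Q\le(\la_{Q'}/\la_Q)\,\si_{Q'}\lesssim2^{\beta i}\gamma_{Q'}e_{Q'}.
\]
All the dyadic arcs $R$ with $Q\subsetneq R\subsetneq Q'$ belong to $\CF_n$. For each of them,
\eqref{real} gives $\Re\kappa_R\ge c$ on $\Delta_Q\cup O_Q$, with an absolute constant $c>0$,
because $t\le\frac58|R|$ and $|w_R-z|\le6|R|$ there. Together with \eqref{negative}, this gives
$|V_n|\lesssim e^{-c\tau i}$ on $(\Delta_Q\cup O_Q)\setminus K$.

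At most $2^i$ arcs $Q$ correspond to a given pair $(Q',i)$. Choose $\tau$ so that
$2^{1+2\beta}e^{-2c\tau}<1$. Then, uniformly in $n$,
\[
\sum_{Q\in\CK_n}\si_Q^2\sup_{(\Delta_Q\cup O_Q)\setminus K}|V_n|^2
\lesssim\sum_{Q'}\gamma_{Q'}^2e_{Q'}^2\sum_{i\ge0}2^{(1+2\beta)i}e^{-2c\tau i}<\infty.
\]
Now (i) follows from \eqref{vcost}, and (ii) follows because $\CK\setminus\CK_n$ is finite.
\end{proof}

\begin{thm}\label{perfect}
Let $K$ be a perfect Carleson set, and let $h\in\CR^d$ vanish on $K$. Then $h$ lies in the
closure of $\{uh:u\text{ is flat on }K\}$.
\end{thm}

\begin{proof}
Take $u_\delta$ and $v_n$ from Propositions~\ref{cutoff} and~\ref{damping}. By
Proposition~\ref{damping}\,(iii), $u_\delta v_n\in\CR$, and this function is flat on $K$. For
fixed $n$, \eqref{mult} and Proposition~\ref{damping}\,(ii) show that
$u_\delta v_nh\to v_nh$ weakly as $\delta\to0$. Finally, $v_nh\to h$ weakly.
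\end{proof}

\section{Ideals without inner factor}\label{sec-ideals}

\begin{prop}\label{flat}
Let $I$ be a proper nonzero closed ideal of $\CR$ whose elements have no nonconstant common
inner divisor. Then their common zero set $K$ in $\ol\D$ is a Carleson set, and $I$ contains
every function that is flat on $K$.
\end{prop}

\begin{proof}
The set $K$ is the spectrum of $z$ in the algebra $\CR/I$. It is nonempty and lies in $\T$. If
$0\ne g\in I$, then $|g|\lesssim\varrho^\gamma$ for some $\gamma>0$, and $\log|g|$ is integrable.
So $K$ is a Carleson set.

Let $\ell$ be a bounded linear functional on $\CR/I$. The function
$\Phi(w)=\ell\big((w-z)^{-1}\big)$ is analytic in $\C\setminus K$. Since
$\|z^n\|\lesssim n^{b_2/2}$ and $b_2/2\le M$,
\begin{equation}\label{outside}
|\Phi(w)|\lesssim(|w|-1)^{-M-1},\qquad1<|w|\le3.
\end{equation}

We claim that $\Phi|_\D$ belongs to the Smirnov class $N^+$. Let $L$ be the backward shift on
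$\CR$. For $g\in I$ and $w\in\D$,
\[
g(w)\Phi(w)=\ell\Big(\frac{g(z)-g(w)}{z-w}\Big)=\sum_{n\ge0}\ell(L^{n+1}g)\,w^n.
\]
By Lemma~\ref{division}, $|\ell(q(L)Lg)|\lesssim\|q\|_\infty$ for polynomials $q$. So $g\Phi$ is
the Cauchy transform of a finite measure on $\T$, and hence $g\Phi\in H^{1/2}$ by Smirnov's theorem
\cite[Theorem 3.5]{Dur}. Thus $\Phi|_\D$ is in the Nevanlinna class, and the singular inner
function in its denominator divides every $g\in I$. That function is constant, which proves the claim.

Next we show that
\begin{equation}\label{growth}
|\Phi(r\zeta)|\lesssim\varrho(\zeta)^{-N},\qquad\zeta\in\T\setminus K,\quad1\le r\le2.
\end{equation}
Put $W=\log^+|\Phi|$ and $\delta=\varrho(\zeta)$. We may assume that $\delta<1/100$ and, by
\eqref{outside}, that $r\le1+\delta^2$. The integrals of $W$ over the circles $|w|=s<1$ are
bounded. Together with \eqref{outside}, this shows that the area integral of $W$ over
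$\{|w-\zeta|<\delta\}$ is $O(\delta+\delta^2\log(1/\delta))=O(\delta)$. Since $W$ is subharmonic
there, $W\lesssim1/\delta$ on $\{|w-\zeta|\le\delta/2\}$.

Consider the domain $\{|w-\zeta|<\delta/2,\ |w|<1+2\delta^2\}$. On the part of its boundary where
$|w|=1+2\delta^2$, we have $W\le N\log(1/\delta)+C$ by \eqref{outside}. The domain lies in the
half-plane $\Re(\bar\zeta w)<1+2\delta^2$, and $r\zeta$ is within $2\delta^2$ of the edge of this
half-plane. Hence the rest of the boundary has harmonic measure $O(\delta)$ at $r\zeta$. So
$W(r\zeta)\le N\log(1/\delta)+C'$, which is \eqref{growth}.

Now let $u$ be flat on $K$. By \eqref{growth} and dominated convergence,
\[
\ell(u)=\lim_{r\downarrow1}\sum_{n\ge0}u_n\ell(z^n)r^{-n-1}
=\lim_{r\downarrow1}\frac1{2\pi i}\int_\T u(\zeta)\Phi(r\zeta)\,d\zeta
=\frac1{2\pi i}\int_\T u\Phi\,d\zeta.
\]
The function $u\Phi$ is in $N^+$ and is bounded on $\T\setminus K$. So it is in $H^\infty$, and the
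last integral vanishes. As $\ell$ was arbitrary, $u\in I$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{dual} and \ref{gen}}\label{sec-proof}

For $w\in\ol\D$, write $J(w)=\{g(w):g\in J\}$.

\begin{proof}[Proof of Theorem~\ref{main}]
One inclusion is trivial, and so is the case $J=0$. Let $J\ne0$, and let
$f\in\CR^d\cap\Theta H^2(\C^r)$ satisfy $\jet_\zeta f\in J_\zeta$ for all $\zeta\in\T$. Consider
the closed ideal
\[
I=\{u\in\CR:uf\in J\}.
\]
We have to show that $I=\CR$.

\emph{Step 1: $I$ is nonzero and has no common inner divisor.} By Lemma~\ref{division}, each
$g\in\CR^d\cap\Theta H^2(\C^r)$ has the form $\Theta g^\circ$ with $g^\circ\in\CR^r$. Let $G$ be
a $d\times r$ matrix with columns in $J$, and write $G=\Theta G^\circ$. Then
\[
(\det G^\circ)f=G\,\adj(G^\circ)f^\circ\in J,
\]
so $\det G^\circ\in I$. The set $\{g^\circ:g\in J\}$ is dense in $H^2(\C^r)$. Approximating the
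coordinate vectors one column at a time, we see that $1$ lies in the $H^2$-closure of these
determinants. This completes Step 1.

Suppose now that $I\ne\CR$. By Proposition~\ref{flat}, the zero set $K$ of $I$ is a nonempty
Carleson set, and $I$ contains all the functions flat on $K$.

\emph{Step 2: $K$ is perfect.} Suppose that $a$ is an isolated point of $K$. Choose $g\in J$ with
$\jet_ag=\jet_af$. Proposition~\ref{cutoff} gives $u\in\CR$, flat on $K\setminus\{a\}$, with
$u(a)\ne0$. (If $K=\{a\}$, take $u=1$.) The function $(z-a)^Nu$ is flat on $K$, so it belongs to $I$.

Put $h=u(f-g)$. Then $\jet_ah=0$ and $(z-a)^Nh\in J$. By Proposition~\ref{point}, $h\in J$. Hence
$uf\in J$, that is, $u\in I$. This contradicts $u(a)\ne0$.

\emph{Step 3: conclusion.} Let $s=\max_{\zeta\in K}\dim J(\zeta)$, attained at a point $a$. Choose a
$d\times s$ matrix $G$ with columns in $J$ and a coordinate projection $P:\C^d\to\C^s$ such that
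$u=\det(PG)$ does not vanish at $a$. Put
\[
h=uf-G\,\adj(PG)\,Pf.
\]
(If $s=0$, take $u=1$ and $h=f$.) Each coordinate of $h$ is either zero or, up to sign, a minor of
order $s+1$ of the matrix $(G\,|\,f)$. At a point $\zeta\in K$, all the columns of this matrix lie in
$J(\zeta)$, whose dimension is at most $s$. Hence $h$ vanishes on $K$.

Since $h-uf\in J$, we have $Ih\subset J$. By Step 2 and Theorem~\ref{perfect}, $h\in J$. Therefore
$u\in I$, which again contradicts $u(a)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dual}]
Let $J=\CL^\perp$. The space $H^2(\C^d)$ embeds continuously in $\CH_k^d$, and $K_\Theta\subset\CL$.
The annihilator of $K_\Theta$ in $\CR^d$ is $\CR^d\cap\Theta H^2(\C^r)$.

The root vectors of $B_k\otimes I_d$ with eigenvalue $\bar\zeta\in\T$ are the elements of $\CH_k^d$
of the form $\sum q(n)\bar\zeta^nz^n$, where $q$ is a $\C^d$-valued polynomial. Such a series lies in
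$\CH_k^d$ exactly when $\deg q\le m$. So these vectors represent precisely the linear functionals
of $\jet_\zeta f$, and those that lie in $\CL$ represent the functionals vanishing on $J_\zeta$. By
Theorem~\ref{main}, the annihilator of the span in question is $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gen}]
Let $J\ne0$. Choose $g_1,g_2,\ldots\in J$ with dense span and $\sum\|g_i\|^2<\infty$. Let
$G=\Theta G^\circ$ be the matrix with columns $g_i$. The transpose of $G^\circ$ is a bounded
analytic function with values in $L(\C^r,\ell^2)$, and it has rank $r$ almost everywhere on $\T$. Its
inner-outer factorization \cite[Chapter V]{NF} has the form $(G^\circ)^t=\Psi E^t$, where $\Psi$ is
inner and $E$ is an $r\times r$ matrix with outer determinant.

Put $F=\Theta E$, so that $G^t=\Psi F^t$. The columns of $G^t$ lie in $\CR\otimes\ell^2$. By
Lemma~\ref{division}, $F$ has entries in $\CR$. Let $J'$ be the closure of $F\CR^r$. Since $E$ is
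outer, the inner function of $J'$ is $\Theta$.

Fix $\zeta\in\T$. Every linear functional of $\jet_\zeta f$ has the form $(qf)^{(m)}(\zeta)$, where
$q$ is a row of polynomials. Testing it on $(z-\zeta)^jg_i$, we see that it vanishes on $J$ if and
only if $\jet_\zeta(qG)=0$. This means that $|qG|=o(|z-\zeta|^m)$ along $\T$. The same holds
for $J'$ and $F$. But $|qG|=|qF|$ on $\T$, because $\Psi$ is inner. Hence $J'_\zeta=J_\zeta$, and
$J'=J$ by Theorem~\ref{main}.
\end{proof}

\section{Finite Defect}\label{sec-defect}

\begin{proof}[Proof of Theorem~\ref{gap}]
We have $k_jk_{n-j}/k_n\lesssim k_j$ for $j\le n/2$. By the Wiener type theorem
\cite[Theorem 4.2]{ABY}, $|\al_n|\lesssim k_n$. By the uniform boundedness principle,
$\sum k_n\|T^nx\|^2\lesssim\|x\|^2$. So $R=\al(T^*,T)$ is well defined, and the double series
$\sum k_n\al_j\|T^{n+j}x\|^2$ converges absolutely. Since $k\al=1$, summing it gives
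\begin{equation}\label{identity}
\|x\|^2=\sum_{n\ge0}k_n\langle RT^nx,T^nx\rangle.
\end{equation}
The spectral assumption provides a number $0<\vartheta<\al(1)=1/k(1)$ and an operator
$\Gamma:H\to\C^d$ such that $R\le\vartheta I+\Gamma^*\Gamma$. Put $a_j=\|T^jx\|^2$ and
$c_j=|\Gamma T^jx|^2$. Applying \eqref{identity} to $T^jx$, we get
\[
a_j\le\vartheta\sum_nk_na_{j+n}+\sum_nk_nc_{j+n}.
\]
Let $(k^l)_n$ denote the Taylor coefficients of $k^l$. Iteration gives, for every $i\ge1$,
\[
a_0\le\vartheta^i\sum_n(k^i)_na_n+\sum_{l=1}^i\vartheta^{l-1}\sum_n(k^l)_nc_n.
\]
If $n_1+\dots+n_l=n$, then some $n_j$ is at least $n/l$. Hence
$(k^l)_n\lesssim l^{1+b_2}k(1)^{l-1}k_n$. As $\vartheta k(1)<1$, letting $i\to\infty$ yields
\[
\|x\|^2\lesssim\sum_nk_n|\Gamma T^nx|^2\lesssim\|x\|^2.
\]
So $x\mapsto\sum\Gamma T^nx\,z^n$ is an isomorphism of $H$ onto a closed subspace of $\CH_k^d$, and
it intertwines $T$ with $B_k\otimes I_d$.
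\end{proof}

\begin{rem}\label{sharp}
A unitary operator $U$ satisfies $\al(U^*,U)=\al(1)I$. If it is similar to a part of
$B_k\otimes I_d$, then $\sum k_nU^{*n}\Gamma^*\Gamma U^n$ is invertible for some $\Gamma$ of finite
rank. This series converges in norm, so its sum is compact. Thus $\dim H<\infty$, and the interval
in Theorem~\ref{gap} cannot be replaced by $(-\infty,\al(1)]$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{model}]
We may assume that $T=(B_k\otimes I_d)|\CL$. Put $J=\CL^\perp$. Statement (i) is
Theorem~\ref{dual}, with $X$ the inclusion map.

(ii) The adjoint of $T$ is multiplication by $z$ on $\CR^d/J$, so $\si(T)\subset\ol\D$. Let
$w\in\ol\D$. If $0\ne\xi\perp J(w)$, then $\sum\bar w^n\xi z^n$ is an eigenvector of $T$ with
eigenvalue $\bar w$. If $J(w)=\C^d$, choose a $d\times d$ matrix $G$ with columns in $J$ such that
$\varphi=\det G$ does not vanish at $w$. Then $\varphi\CR^d\subset J$. The functions $\varphi$ and
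$z-w$ have no common zero in $\ol\D$, so they generate the unit ideal. Hence $z-w$ is invertible on
$\CR^d/J$. We have shown that
\[
\si(T)=\{\bar w:w\in\ol\D,\ J(w)\ne\C^d\}.
\]
If $r<d$, then all the determinants $\varphi$ vanish identically, and $\si(T)=\ol\D$. If $r=d$, then
some $\varphi$ is nonzero, and $\ol{\varphi(\bar z)}$ vanishes on $\si(T)$. This function is H\"older
continuous and the logarithm of its modulus is integrable on $\T$. This gives the integral condition.

(iii) Suppose that $\det\Theta$ is a Blaschke product. If $w\in\D$ is a zero of $\det\Theta$ of order
greater than $j$, then the coordinates of $(\adj(\Theta)f)^{(j)}(w)$ vanish for
$f\in\Theta H^2(\C^d)$. So, as functionals of $f$, they are represented by root vectors lying in
$K_\Theta$. If $f\in H^2(\C^d)$ is orthogonal to all of these, then
$\adj(\Theta)f/\det\Theta\in H^2(\C^d)$, and hence $f\in\Theta H^2(\C^d)$. Thus root vectors span
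$K_\Theta$. By Theorem~\ref{dual}, they span $\CL$.

The same argument applies to every invariant subspace $\CL'\subset\CL$. Indeed, the inner function
of $(\CL')^\perp$ is a left divisor of $\Theta$, so its determinant is also a Blaschke product.

Conversely, suppose that root vectors span $\CL$. Take $\varphi\ne0$ as in (ii), and let $\varphi_1$
be the quotient of $\varphi$ by its singular inner factor. By Lemma~\ref{division},
$\varphi_1\in\CR$. The functions $\varphi$ and $\varphi_1$ have the same zeros in $\D$, with
multiplicities. They have the same modulus on $\T$, so their $m$-jets vanish to the same order at
each point of $\T$.

Each root vector represents a functional of a jet at a single point. On that jet, $\varphi_1$ agrees
with a polynomial multiple of $\varphi$. Since $\varphi\CR^d\subset J$, it follows that
$\varphi_1\C^d$ annihilates all the root vectors in $\CL$. So
$\varphi_1\C^d\subset J\subset\Theta H^2(\C^d)$. Hence $\det\Theta$ divides $\varphi_1^d$, and it has
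no singular factor.
\end{proof}

\begin{rem}\label{conj}
The proof of (ii) uses only that $\CR$ is a Banach algebra with maximal ideal space $\ol\D$ and, for
the integral condition, that its elements are H\"older continuous. The first property holds in the
setting of \cite[Theorem 6.1]{ABY}, and both hold in that of \cite[Theorem 1.13]{ABY}, by
\cite[Lemma 6.5]{ABY}. So these two theorems remain true for the whole spectrum, as conjectured there.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{blaschke}]
Let $d$ be the degree of $\theta$, and let $q_1,\dots,q_d$ be an orthonormal basis of
$H^2\ominus\theta H^2$. These are rational functions with no poles in $\ol\D$. The operator
\[
U(f_1,\dots,f_d)=\sum_{j=1}^dq_j\cdot(f_j\circ\theta)
\]
is unitary from $H^2(\C^d)$ onto $H^2$, and it transforms multiplication by $z$ into multiplication
by $\theta$.

Near $\T$, the map $\theta$ is locally conformal and
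$\big||\theta(z)|-1\big|\asymp\big||z|-1\big|$. By Lemma~\ref{extension}, applied to a cut-off of
$\tilde f_j\circ\theta$, the operator $U$ is bounded from $\CR^d$ to $\CR$. By \eqref{norms} and a
change of variables, it is also bounded from $\CH_k^d$ to $\CH_k$. By duality, $U^{-1}=U^*$ is
bounded from $\CR$ to $\CR^d$. So $U^{-1}Y$ is a submodule of $\CR^d$.

For $w\in\T$, the jet of $f\in\CR^d$ at $w$ determines the jets of $Uf$ at the $d$ points of
$\theta^{-1}(w)$. This is a linear map between spaces of dimension $d(m+1)$. It is onto, because $U$
is onto, and so it is bijective. It remains to apply Theorem~\ref{main} to $U^{-1}Y$.
\end{proof}

\end{document}
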